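\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\boldsymbol e}
\newcommand{\ii}{\mathrm i}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\avg}{avg}

\title{The zeros and the size of Jacobi forms of large index}
\author{Claude}
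\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of a theta function are arbitrary, apart from the value of their sum. We show that the zeros of a Jacobi form are not. For every sequence of holomorphic Jacobi forms of bounded weight and growing index the zeros equidistribute, and in almost every disc they do so at all scales above their mean spacing. No Hecke operators are involved. This follows from a reverse H\"older inequality for Taylor coefficients, with constants independent of the index and of the number of elliptic variables. We also solve an approximation problem for $\SL$ left open by van Ittersum.
\end{abstract}

\section{Introduction}
Let $\phi$ be a holomorphic Jacobi form of weight $k$ and index $m$. Write $\tau=x+\ii y\in\h$, $L_\tau=\Z\tau+\Z$ and $\e(t)=e^{2\pi\ii t}$. For rational $X=(\lambda,\mu)$, the constant Taylor coefficient
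\[ g^X(\tau)=\e(m\lambda^2\tau)\,\phi(\tau,\lambda\tau+\mu) \]
is a modular form whose weight is $k$, however large $m$ may be \cite[Theorem 1.3]{EZ}. Van Ittersum \cite{vI} characterised Jacobi and quasi-Jacobi forms by the way in which the family $(g^X)$ transforms. From the orbits of $\SL$ on the parameters $X$, he deduced that poles whose coordinates $X$ do not depend on $\tau$ lie on rational hyperplanes. The divisor of a general Jacobi form does move with $\tau$, which leads to two questions:
\begin{enumerate}[\upshape (I)]
\item Where do the zeros of a Jacobi form lie?
\item How much can the size of $g^X$ vary with $X$?
\end{enumerate}
Our answer to the first question is deduced from our answer to the second. That answer in turn depends on a third question:
\begin{enumerate}[\upshape (I)]
\item[(III)] How well does $\SL$ mix the parameters $X$?
\end{enumerate}

Throughout, Jacobi forms are holomorphic and non-zero. Let $\F$ be the standard fundamental domain for $\SL$. For forms of rank $n$, that is, with $n$ elliptic variables, $X$ is a real $n\times2$ matrix. We equip $\F\times M_{n,2}(\R/\Z)$ with the probability measure
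\[ d\PP=\frac3\pi\,\frac{dx\,dy}{y^2}\,dX. \]

\subsection{Zeros of Jacobi forms}
Unless it vanishes identically, $\phi(\tau,\cdot)$ has $2m$ zeros on $\C/L_\tau$. Their smooth counting functions turn out to have an error that is only logarithmic in $m$.

\begin{thm}\label{thm:global}
For each compact $\Omega\subset\h$ there is a constant $C$ with the following property. Let $\phi$ be a Jacobi form of weight $k$ and index $m>0$, and let $t\ge0$. For all $\tau\in\Omega$ outside a set of area at most $Ce^{-t}$, the zeros $\lambda_j\tau+\mu_j$ of $\phi(\tau,\cdot)$ satisfy
\[ \Bigl|\sum_{j=1}^{2m}\psi(\lambda_j,\mu_j)-2m\int\psi\Bigr|\le Ck\,\bigl(\log(8km)+t\bigr)\,\|\psi\|_{C^2}\qquad\text{for all }\psi\in C^2(\R^2/\Z^2). \]
\end{thm}

Around most points one can zoom in much further. The factor $\sqrt{2m/y}$ below rescales the zeros to have mean density one.

\begin{thm}\label{thm:local}
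There is an absolute constant $C$ with the following property. Let $\phi$ be a Jacobi form of weight $k$ and index $m>0$, let $R\ge2$ and let $0<\epsilon\le1$. For all $(\tau,X)$ outside a set of measure at most $Ck\log R/(\epsilon R^2)$, and with $z=\lambda\tau+\mu$, one has
\[ \Bigl|\sum_{\phi(\tau,z')=0}\psi\Bigl(\frac{z'-z}{R}\sqrt{2m/y}\Bigr)-R^2\int_\C\psi\Bigr|\le\epsilon R^2\,\|\Delta\psi\|_\infty \]
for all $\psi\in C^2(\C)$ supported in the unit disc.
\end{thm}

Both theorems are proved in arbitrary rank in Section~\ref{sec:zeros}.

\begin{remark}
The index does not occur in the bounds of Theorem~\ref{thm:local}. Hence, in bounded weight, almost every disc contains asymptotically the expected number of zeros as soon as that number tends to infinity, no matter how slowly. In general it suffices that $R^2/\log R$ is large compared with $k$, and this is optimal up to the logarithm. Indeed, if $\vartheta$ is the odd Jacobi theta series, then $\vartheta(\tau,az)^{2k}$ has weight $k$ and index $a^2k$, and its zeros all have multiplicity $2k$.
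\end{remark}

These results should be compared with those for modular forms of large weight. There a hypothesis is needed, as the powers of a fixed form show. For Hecke eigenforms, Rudnick \cite{Rud} derived equidistribution of the zeros from equidistribution of the $L^2$-mass, which was then proved by Holowinsky and Soundararajan \cite{HS}. Lester, Matom\"aki and Radziwi\l\l\ \cite{LMR} extended this unconditionally to discs shrinking like a small power of $1/\log k$. The passage from mass to zeros goes back to \cite{NV,SZ}; see \cite{CZ} for logarithmic scales in that setting. For Jacobi forms this route is closed, because the mass need not equidistribute (Section~\ref{sec:example}).

\subsection{How large are the Taylor coefficients?}
Let $\|\phi\|(\tau,X)=y^{k/2}|g^X(\tau)|$ be the pointwise Petersson norm, and let $\med(\phi)$ be its median with respect to $\PP$. The following is the central result of the paper.

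\begin{thm}\label{thm:size}
Let $\phi$ be a Jacobi form of weight $k$, of any rank and any index. Then
\begin{enumerate}[\upshape (i)]
\item $\displaystyle\int\|\phi\|^p\,d\PP\le\frac{2^{14}}{1-pk/2}\,\med(\phi)^p$ for $0<p<2/k$;
\item $\displaystyle\PP\bigl(\|\phi\|\le e^{-t}\med(\phi)\bigr)\le\frac{4k}{t}$ for $t>0$.
\end{enumerate}
\end{thm}

So $\log\|\phi\|$ is constant up to $O(k)$ on most of its domain. A theta function of order $2m$, by contrast, can be smaller than its maximum by a factor $e^{cm}$ on most of its torus. For Jacobi forms this exponential factor becomes a polynomial one.

\begin{thm}\label{thm:sup}
For each compact $\Omega\subset\h$ and $n\ge1$ there is a constant $C$ with the following property. Let $\phi$ be a Jacobi form of weight $k$, rank $n$ and positive definite index $M$, and put $N=\det(2M)$. Then, for every set $E$ of positive measure,
\[ \sup_{\tau\in\Omega,\,X}\|\phi\|\le(CN\log2N)^{k/2}\med(\phi)\qquad\text{and}\qquad\med(\phi)\le e^{4k/\PP(E)}\sup_E\|\phi\|. \]
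\end{thm}

In rank one and for $12\mid k$, the exponent $k/2$ cannot be lowered beyond $(k-1)/2$. One consequence of the theorem is that the Fourier coefficients $c(\ell,r)$ with $r/2m$ in any fixed interval control all the others up to a power of $m$ (Corollary~\ref{cor:fourier}). Known sup-norm bounds, such as those in \cite{AKP}, compare the supremum with the $L^2$-norm, and give no lower bound on a prescribed set. Power-law tails for the values of the classical theta series are familiar from the theory of theta sums \cite{Mark}.

\subsection{Orbits of $\SL$}
Question (III) has an analytic and a topological answer. The analytic one is a Poincar\'e inequality with constant $4$ in every rank (Proposition~\ref{prop:poincare}). It is a form of the spectral gap behind Margulis's expanders \cite{Marg}. Passing from a spectral gap to concentration is an idea of Gromov and Milman \cite{GM}, and testing against powers of a subsolution is an idea of Moser \cite{Mos}. The dynamics of the curves $X=\text{const}$ are also central to \cite{CGHX}. What we add is the observation that the energy of $\|\phi\|^p$ along these curves is governed by the weight alone.

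For the topological answer, call $Y\in M_{n,2}(\R)$ \emph{approximable} by $X$ if $Y$ lies in the closure of the orbit $X\,\SL$ modulo $M_{n,2}(\Z)$. In \cite[Section 2.3]{vI} approximability is proved for generic $X$, and a necessary condition is given for all $X$. It is asked there whether this condition suffices and, if not, what should replace it. It does not suffice, and the criterion is as follows.

\begin{thm}\label{thm:approx}
Let $S(X)$ be the group of row vectors $s\in\Z^n$ with $sX\in\Q^2$. Then $Y$ is approximable by $X$ if and only if there is a $\gamma\in\SL$ with $s(Y-X\gamma)\in\Z^2$ for all $s\in S(X)$.
\end{thm}

One could derive this from the general description of orbit closures in \cite{BQ}. We give a short proof using only Weyl's theorem.

Theorem~\ref{thm:size} is proved in Section~\ref{sec:families}. Section~\ref{sec:appl} derives Theorems~\ref{thm:sup}, \ref{thm:local} and~\ref{thm:global} from it, and Section~\ref{sec:approx}, which is independent of the rest, contains the proof of Theorem~\ref{thm:approx}.

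\section{Families of Taylor coefficients}\label{sec:families}
We write $X=(\lambda,\mu)$ for the two columns of $X\in M_{n,2}(\R)$. A function $F$ on $\h\times M_{n,2}(\R)$ is called \emph{invariant} if
\[ F(\gamma\tau,X)=F(\tau,X\gamma),\qquad F(\tau,X+X')=F(\tau,X)\qquad(\gamma\in\SL,\ X'\in M_{n,2}(\Z)). \]
The operators $\Delta_\h=y^2(\partial_x^2+\partial_y^2)$ and $|\nabla F|^2=y^2(|F_x|^2+|F_y|^2)$ are always taken with $X$ fixed. The Euclidean Laplacian is denoted by $\Delta$.

\subsection{Modular families}
\begin{defn}
A \emph{modular family} of weight $k>0$ and rank $n\ge0$ is a smooth function $(\tau,X)\mapsto g^X(\tau)$ on $\h\times M_{n,2}(\R)$, non-zero almost everywhere, such that
\begin{enumerate}[\upshape (i)]
\item $g^X$ is holomorphic for every $X$;
\item $\|g\|(\tau,X):=y^{k/2}|g^X(\tau)|$ is invariant;
\item $g^X(\tau)$ is bounded for $y\ge\frac12$, uniformly in $X$.
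\end{enumerate}
We let $\med(g)>0$ be a median of $\|g\|$ with respect to $\PP$.
\end{defn}

Let $k\in\frac12\Z_{>0}$, let $M$ be a positive semidefinite symmetric matrix with $2M$ integral, and put $B(z,z')=z^tMz'$. A \emph{Jacobi form} of weight $k$ and index $M$ is a non-zero holomorphic function $\phi$ on $\h\times\C^n$ with the following two properties. First,
\begin{align*}
\phi\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr)&=(c\tau+d)^k\,\e\Bigl(\frac{c\,B(z,z)}{c\tau+d}\Bigr)\phi(\tau,z),\\
\phi(\tau,z+\lambda\tau+\mu)&=\e\bigl(-B(\lambda,\lambda\tau+2z)\bigr)\,\phi(\tau,z)
\end{align*}
for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ and $\lambda,\mu\in\Z^n$, up to a multiplier system of finite order. Secondly, its Fourier expansion $\sum c(\ell,r)\,\e(\ell\tau+r\cdot z)$ only involves pairs $(\ell,r)$ with $\ell+r\cdot\lambda+B(\lambda,\lambda)\ge0$ for all $\lambda\in\R^n$.

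The constant Taylor coefficients
\begin{equation}\label{eq:gX}
g^X(\tau)=\e\bigl(B(\lambda,\lambda)\tau\bigr)\,\phi(\tau,\lambda\tau+\mu)=\sum_{\ell,r}c(\ell,r)\,\e(r\cdot\mu)\,\e\bigl((\ell+r\cdot\lambda+B(\lambda,\lambda))\tau\bigr)
\end{equation}
form a modular family of weight $k$, and we write $\|\phi\|=\|g\|$. Indeed, $g$ is real-analytic and not identically zero, and the transformation laws give (ii). For (iii) we may take $X$ in the unit cube. Since the exponents are non-negative, the series is then dominated by the series of absolute values at $y=\frac12$.

\subsection{A Poincar\'e inequality}
\begin{prop}\label{prop:poincare}
Every smooth, bounded, invariant real function $F$ satisfies
\[ \Var(F)\le4\int|\nabla F|^2\,d\PP. \]
\end{prop}
\begin{proof}
Expand $F(\tau,X)=\sum_vF_v(\tau)\,\e(\operatorname{tr}v^tX)$, with $v\in M_{n,2}(\Z)$. Invariance means that $F_{v\gamma^t}(\gamma\tau)=F_v(\tau)$. By Parseval's identity it is enough to prove the inequality for the contribution of each orbit of frequencies $v$.

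The function $F_0$ lives on $\SL\backslash\h$. On the orthogonal complement of the constants, the spectrum of $-\Delta_\h$ on this surface is contained in $[\frac14,\infty)$; see \cite[Chapters 7 and 11]{Iwa}. This settles the orbit $v=0$.

If $v\ne0$, its stabiliser $\Gamma_v$ fixes a non-zero vector of $\Z^2$. After moving $v$ in its orbit, $\Gamma_v$ is therefore trivial or the group of translations $\tau\mapsto\tau+b$ with $b\in\Z$. Unfolding gives
\[ \sum_{v'\text{ in the orbit of }v}\int_\F|F_{v'}|^2\,\frac{dx\,dy}{y^2}=2\int_{\Gamma_v\backslash\h}|F_v|^2\,\frac{dx\,dy}{y^2}, \]
and the same identity holds for the gradients. The quotient $\Gamma_v\backslash\h$ is a union of full vertical lines. On almost all of them we can apply Hardy's inequality
\[ \int_0^\infty|f|^2\,\frac{dy}{y^2}\le4\int_0^\infty|f'|^2\,dy, \]
which is valid whenever its left-hand side is finite.
\end{proof}

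\subsection{The energy of a modular family}
\begin{prop}\label{prop:key}
Let $g$ be a modular family of weight $k$, and put $u=\log\|g\|$. Let $h\colon\R\to\R$ be smooth with $h'$ of compact support, and put $\chi(s)=\int_{-\infty}^sh'(t)^2\,dt$. Then
\[ \Var\bigl(h(u)\bigr)\le2k\int\chi(u)\,d\PP. \]
\end{prop}
\begin{proof}
Let $\Psi(s)=\int_{-\infty}^s\chi$. The functions $h(u)$ and $\Psi(u)$ are constant near the zeros of $g$, so they are smooth. Away from these zeros $\log|g^X|$ is harmonic, whence $\Delta_\h u=-k/2$. Therefore
\[ \Delta_\h\Psi(u)=|\nabla h(u)|^2-\tfrac k2\,\chi(u) \]
everywhere. The average $G(\tau)=\int\Psi(u(\tau,X))\,dX$ is a smooth function on $\SL\backslash\h$. As $\Psi$ is non-decreasing and grows at most linearly, (iii) gives $0\le G\ll\log(2+y)$ on $\F$.

Fix a smooth non-increasing function $\eta$ which equals $1$ on $(0,1]$ and $0$ on $[2,\infty)$. For $Y\ge2$ put $\eta_Y(\tau)=\eta(y/Y)$ on $\F$. Then $\Delta_\h\eta_Y$ is bounded uniformly in $Y$ and is supported on a set of measure $O(1/Y)$. Hence
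\[ \int\eta_Y\bigl(|\nabla h(u)|^2-\tfrac k2\chi(u)\bigr)\,d\PP=\int G\,\Delta_\h\eta_Y\,d\PP\ll\frac{\log Y}Y. \]
Letting $Y\to\infty$ gives $\int|\nabla h(u)|^2\,d\PP=\frac k2\int\chi(u)\,d\PP$. Now apply Proposition~\ref{prop:poincare} to $h(u)$.
\end{proof}

Theorem~\ref{thm:size} is a special case of the following statement.

\begin{thm}\label{thm:size+}
Let $g$ be a modular family of weight $k$ with $\med(g)=1$, and put $I(\theta)=\int\|g\|^{2\theta/k}\,d\PP$. For $0<\theta<1$ and $t>0$ one has
\[ I(\tfrac12)\le128,\qquad I(\theta)\le\frac{2^{14}}{1-\theta},\qquad\PP\bigl(\|g\|\le e^{-t}\bigr)\le\frac{4k}t. \]
\end{thm}
\begin{proof}
The integral $I(\theta)$ is finite for $\theta<1$, since its integrand is $O(y^\theta)$. The function $h(s)=e^{\theta s/k}$ has $\chi(s)=\frac\theta{2k}e^{2\theta s/k}$. Apply Proposition~\ref{prop:key} to $h_j(s)=\int_{-\infty}^s\rho_jh'$, where the $\rho_j$ are smooth compactly supported cut-offs increasing to $1$. Then $h_j$ increases to $h$, and the corresponding $\chi_j$ are at most $\chi$. In the limit,
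\begin{equation}\label{eq:doubling}
\Var\bigl(\|g\|^{\theta/k}\bigr)\le\theta I(\theta),\qquad\text{that is,}\qquad(1-\theta)\,I(\theta)\le I(\theta/2)^2.
\end{equation}
A mean and a median differ by at most one standard deviation. For $\theta=\frac14$ this yields
\[ \tfrac{\sqrt3}2\,I(\tfrac14)^{1/2}\le I(\tfrac18)\le1+\tfrac12\,I(\tfrac14)^{1/2}, \]
so $I(\frac14)\le(1+\sqrt3)^2<8$. By \eqref{eq:doubling} we get $I(\frac12)\le128$. For $\theta<1$, Jensen's inequality gives $I(\theta/2)\le I(\frac12)^\theta\le128$, and a further use of \eqref{eq:doubling} proves the second bound.

For the third, let $\delta>0$. Choose $h$ equal to $0$ on $(-\infty,-t]$ and to $1$ on $[0,\infty)$, with $\int h'^2\le(1+\delta)/t$. Then
\[ \tfrac12\,\PP(u\le-t)\le\PP(u\le-t)\,\PP(u\ge0)\le\Var\bigl(h(u)\bigr)\le\frac{2k(1+\delta)}t.\qedhere \]
\end{proof}

\begin{remark}
In this generality the range $\theta<1$ and the order of the pole at $\theta=1$ are best possible. For the Eisenstein series $E_k$, which has index $0$, one has $I(\theta)\asymp(1-\theta)^{-1}$.
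\end{remark}

\section{Applications to Jacobi forms}\label{sec:appl}
So far we have only used holomorphy in $\tau$. We now combine Theorem~\ref{thm:size+} with holomorphy in the elliptic variables.

\subsection{General set-up}
Let $\phi$ be a Jacobi form of weight $k\ge\frac12$, rank $n\ge1$ and positive definite index $M$. We scale $\phi$ so that $\med(\phi)=1$, and put $u=\log\|\phi\|$ and $N=\det(2M)$. Implied constants depend only on $n$ and $\Omega$, unless stated otherwise. The ball of radius $R$ about $0\in\C^n$ is denoted by $B_R$, and $\avg$ denotes an average for Lebesgue measure.

Given a base point $(\tau,X)$ and $w\in\C^n$, define $X_w=(\lambda_w,\mu_w)$ and $U(w)$ by
\[ \lambda_w\tau+\mu_w=\lambda\tau+\mu+y^{1/2}(2M)^{-1/2}w,\qquad U(w)=u(\tau,X_w). \]
The function $U$ is periodic for a lattice of covolume $N$. For fixed $w$, the map $(\tau,X)\mapsto(\tau,X_w)$ translates each fibre, so $U(w)$ has the same distribution as $u$. We have $2\pi yB(\lambda_w,\lambda_w)=\pi|\Im w+b|^2$ for some $b\in\R^n$, and this differs from $\frac\pi2|w|^2$ by the real part of a polynomial in $w$. Hence
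\begin{equation}\label{eq:fock}
U(w)=\log|f(w)|-\tfrac\pi2|w|^2,
\end{equation}
where $f$ is entire and its divisor is that of $\phi(\tau,\cdot)$ in the coordinate $w$. Since $|f|^p$ is subharmonic and the base point is arbitrary, it follows that
\begin{equation}\label{eq:submean}
e^{pU(w)}\le e^{\pi p\rho^2/2}\avg_{w+B_\rho}e^{pU}\qquad(p,\rho>0).
\end{equation}

\subsection{First application: the supremum}
\begin{proof}[Proof of Theorem~\ref{thm:sup}]
The second inequality is a restatement of Theorem~\ref{thm:size}(ii). For the first, we may assume by invariance that $\tau\in\F$ and $y\le Y$, where $Y\ge2$ depends on $\Omega$. A non-zero period of $U$ has squared length
\[ 2yB(\lambda',\lambda')+2y^{-1}B(\mu'+x\lambda',\mu'+x\lambda')\ge\min(y,y^{-1})\ge Y^{-1}, \]
where $\lambda',\mu'\in\Z^n$ and we used that $2M$ is integral. So the open ball of radius $\rho=\frac12Y^{-1/2}$ embeds in the period torus. For $p\le2/k$, inequality \eqref{eq:submean} now gives
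\[ \|\phi\|(\tau,X)^p\ll N\int\|\phi\|(\tau,X')^p\,dX'. \]
The function $\tau\mapsto\int|g^{X'}(\tau)|^p\,dX'$ is subharmonic. We average it over the Euclidean disc of radius $\frac14$ about $\tau$. This disc meets a bounded number of translates of $\F$, and on it $y^{pk/2}$ is bounded above and below. Thus
\begin{equation}\label{eq:pointwise}
\|\phi\|(\tau,X)^p\ll N\int\|\phi\|^p\,d\PP.
\end{equation}
Take $p=2\theta/k$ with $1-\theta=(2+\log N)^{-1}$. By Theorem~\ref{thm:size+},
\[ \|\phi\|(\tau,X)^{2/k}\le\bigl(CN(2+\log N)\bigr)^{1/\theta}. \]
As $1/\theta=1+(1+\log N)^{-1}$, the right-hand side is $O(N\log2N)$.
\end{proof}

\subsection{Second application: zeros}\label{sec:zeros}
Both results on zeros come from $L^1$-bounds for $u$. We start with the local one.

\begin{prop}\label{prop:localL1}
There is a constant $C=C(n)$ such that, for $R\ge2$ and $0<\epsilon\le1$,
\[ \PP\bigl(\avg_{B_R}|U|>\epsilon R^2\bigr)\le\frac{Ck\log R}{\epsilon R^2}. \]
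\end{prop}
\begin{proof}
We may assume that $\epsilon R^2\ge Ck\log R$, with $C$ as large as we please. By Theorem~\ref{thm:size+} we have $\int e^{u/k}\,d\PP\le128$ and
\[ \int\min(|u|,R^4)\,d\PP\le128k+\int_0^{R^4}\min(1,4k/t)\,dt\ll k\log R. \]
By Fubini's theorem and Markov's inequality, the two bounds
\begin{equation}\label{eq:good}
\avg_{B_{6R}}e^{U/k}\le R^2,\qquad\avg_{B_R}\min(|U|,R^4)\le\tfrac12\epsilon R^2
\end{equation}
hold outside a set of base points of measure $O(k\log R/(\epsilon R^2))$. Fix a base point for which they hold.

The first bound, together with \eqref{eq:submean} for $p=1/k$ and $\rho=1$, gives $U\le O(k\log R)\le R^2$ on $B_{5R}$. The second provides a point $w_0\in B_R$ with $U(w_0)\ge-R^2$. By \eqref{eq:fock}, the plurisubharmonic function
\[ v(w)=\frac{\log|f(w_0+4Rw)|-\log|f(w_0)|}{50R^2} \]
satisfies $v(0)=0$ and $v<1$ on $B_1$. For such functions $\int_{B_{1/2}}e^{-v}$ is bounded in terms of $n$ alone \cite[Proposition 4.4.5]{Hor}. Consequently $\int_{B_{1/2}}v^2\ll1$. Since $B_R\subset w_0+B_{2R}$, this means that $\avg_{B_R}U^2\ll R^4$. Finally, $|U|\le\min(|U|,R^4)+U^2/R^4$, so
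\[ \avg_{B_R}|U|\le\tfrac12\epsilon R^2+O(1)\le\epsilon R^2.\qedhere \]
\end{proof}

Let $\sigma$ be the $(2n-2)$-dimensional volume measure on the divisor of $f$, counted with multiplicity. Theorem~\ref{thm:local} is the case $n=1$ of the next result.

\begin{thm}
Let $R\ge2$ and $0<\epsilon\le1$. Outside a set of base points of measure at most $C(n)\,k\log R/(\epsilon R^2)$, all $\psi\in C^2(\C^n)$ supported in $B_1$ satisfy
\[ \Bigl|\int\psi(w/R)\,d\sigma(w)-nR^{2n}\int\psi\Bigr|\le\epsilon R^{2n}\|\Delta\psi\|_\infty. \]
\end{thm}
\begin{proof}
By \eqref{eq:fock} and the Poincar\'e--Lelong formula, $\Delta U=2\pi(\sigma-n)$ as distributions. The left-hand side is therefore at most
\[ \frac{\operatorname{vol}(B_1)}{2\pi}\,R^{2n-2}\,\|\Delta\psi\|_\infty\avg_{B_R}|U|. \]
As $\operatorname{vol}(B_1)=\pi^n/n!<2\pi$, the claim follows from Proposition~\ref{prop:localL1}.
\end{proof}

Next we consider whole fibres. Put $\beta=\frac\ii y\sum_{a,b}M_{ab}\,dz_a\wedge d\bar z_b$ and $L=\log(4kN)$. Theorem~\ref{thm:global} is the case $n=1$ of the following.

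\begin{thm}
Let $\Omega\subset\h$ be compact and $t\ge0$. For all $\tau\in\Omega$ outside a set of area $O(e^{-t})$, one has
\begin{equation}\label{eq:globalL1}
\int|u(\tau,X)|\,dX\ll k(L+t).
\end{equation}
For these $\tau$, every $(n-1,n-1)$-form $\alpha$ of class $C^2$ on $\C^n/L_\tau^n$ satisfies
\[ \Bigl|\int_{\operatorname{div}\phi(\tau,\cdot)}\alpha-\int\beta\wedge\alpha\Bigr|\ll k(L+t)\,\|\alpha\|_{C^2}. \]
\end{thm}
\begin{proof}
On the fibre over $\tau$ we have $\frac\ii\pi\partial\bar\partial u=[\operatorname{div}\phi(\tau,\cdot)]-\beta$, so the second statement follows from \eqref{eq:globalL1}. We prove \eqref{eq:globalL1} in three steps.

\emph{One good fibre.} The left-hand side of \eqref{eq:globalL1} does not depend on the basis of $\Z^n$. In a reduced basis the product of the diagonal entries of $2M$ is $O(N)$. As these entries are positive integers, each is $O(N)$. Let $R=C_0kN$ with $C_0$ large. For $\tau\in\F$ with $y\le2$, the period lattice of $U$ has a fundamental parallelepiped of diameter $O(\sqrt N)\le R/2$. Its translates that meet $B_{R/2}$ lie in $B_R$, so
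\[ \int|u(\tau,X)|\,dX\le4^n\avg_{B_R}|U|. \]
Apply Proposition~\ref{prop:localL1} with $\epsilon R^2=2Ck\log R$, which gives $\epsilon\le1$ when $C_0$ is large. Since $\PP(y\le2)=1-\frac3{2\pi}>\frac12$, there is a $\tau_0\in\F$ with $\Im\tau_0\le2$ and $\int|u(\tau_0,X)|\,dX\ll kL$.

\emph{A valence inequality.} Put $A(\tau)=\int u(\tau,X)\,dX$. This function is $\SL$-invariant, and
\[ V(\tau)=A(\tau)-\tfrac k2\log y=\int\log|g^X(\tau)|\,dX \]
is subharmonic and finite at $\tau_0$. Its Riesz measure $\nu=\frac1{2\pi}\Delta V$ is $\SL$-invariant, because $\Delta_\h V=\Delta_\h A+\frac k2$. Let $\bar V(y)$ and $\bar A(y)$ be the means over $0\le x\le1$. The function $\bar V$ is convex and is bounded above for $y\ge1$, so it is non-increasing. Hence $\bar A'(y)\le k/(2y)$. With $\eta_Y$ as in the proof of Proposition~\ref{prop:key}, we obtain
\[ 2\pi\int_{\SL\backslash\h}\eta_Y\,d\nu\le\frac k2\cdot\frac\pi3-\int_Y^{2Y}\bar A'(y)\,\frac{d\eta_Y}{dy}\,dy\le\frac{\pi k}6+\frac k{2Y}. \]
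So $\nu$ has mass at most $k/12$ on $\SL\backslash\h$.

\emph{The other fibres.} Let $D$ be an open disc with closure in $\h$ which contains $\Omega$ and $\F\cap\{y\le2\}$. Then $\nu(D)\le C_1k$, with $C_1$ depending only on $D$. By Theorem~\ref{thm:sup} we have $u\le O(kL)$ over $D$, and hence $V\le O(kL)$ on $D$. The Riesz decomposition reads $V=H-W$, where $H\le O(kL)$ is the least harmonic majorant of $V$ on $D$ and the Green potential $W$ satisfies
\[ 0\le W(\tau)\le\int_D\log\frac{\operatorname{diam}D}{|\tau-\tau'|}\,d\nu(\tau'). \]
As $H(\tau_0)\ge V(\tau_0)\ge-O(kL)$, Harnack's inequality gives $H\ge-O(kL)$ on $\Omega$. By Jensen's inequality, $\int_De^{W/(C_1k)}\,dx\,dy\ll1$. Thus $W\le C_1kt$ outside a set of area $O(e^{-t})$. For $\tau\in\Omega$ outside this set, $A(\tau)\ge-O(k(L+t))$. Together with the upper bound for $u$, this is \eqref{eq:globalL1}.
\end{proof}

\subsection{Third application: Fourier coefficients}
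Let $\phi$ have rank one, integral weight $k$, integral index $m$ and trivial multiplier. For $J\subset\R/\Z$ put
\[ a_J=\sup\bigl\{|c(\ell,r)|\,e^{-2\pi(\ell-r^2/4m)}:r/2m\in J\bigr\},\qquad a=a_{\R/\Z}. \]

\begin{cor}\label{cor:fourier}
For every interval $J$ of length $\delta>0$ and all $m\ge m_0(k,\delta)$, one has
\[ a\ll_{k,\delta}m^{(k+1)/2}(\log m)^{k/2}\,a_J. \]
\end{cor}
\begin{proof}
The exponent in \eqref{eq:gX} equals $(\ell-r^2/4m)+m(\lambda+r/2m)^2$. Taking $y=1$ and $\lambda=-r/2m$, and extracting a Fourier coefficient in $x$ and $\mu$, shows that $a\le\sup_{y=1}\|\phi\|$.

Let $E$ be the set on which $2\le y\le3$ and $-\lambda$ lies in the middle half of $J$. It has measure $\delta/(4\pi)$. On $E$, every $r$ with $r/2m\notin J$ satisfies $|\lambda+r/2m|\ge\delta/4$. Summing \eqref{eq:gX} first over $\ell$ and then over $r$ gives
\[ \sup_E\|\phi\|\ll_k\sqrt m\,\bigl(a_J+e^{-\pi m\delta^2/8}\,a\bigr). \]
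By Theorem~\ref{thm:sup} we have $a\ll_{k,\delta}(m\log m)^{k/2}\sup_E\|\phi\|$. For large $m$ the term involving $a$ on the right can be absorbed on the left.
\end{proof}

\subsection{An example}\label{sec:example}
\begin{prop}
Let $k$ be a positive multiple of $12$. There are $\tau_1\in\h$ and Jacobi forms $\phi_m$ of weight $k$ and index $m$ with $\|\phi_m\|(\tau_1,0)\gg_km^{(k-1)/2}\med(\phi_m)$ for all large $m$.
\end{prop}
\begin{proof}
Let $s(\tau,z)=(\tau+\ii)^{-k}\e(-mz^2/(\tau+\ii))$. Put $\zeta=(\tau-\ii)/(\tau+\ii)$, $\rho(\tau)=1-|\zeta|^2$ and $\xi=\mu-\ii\lambda$. Substituting $z=\lambda(\tau+\ii)+\xi$ gives
\[ \|s\|(\tau,X)=(\rho/4)^{k/2}e^{-\pi mQ},\qquad Q=|\xi|^2-\Re(\zeta\xi^2). \]
The quadratic form $Q$ has determinant $\rho$. It satisfies $Q\ge\frac\rho2|\xi|^2$ and $Q\ge\frac12|\bar\xi-\zeta\xi|^2=\frac\rho2|z|^2/y$. For $\tau\in\F$, the number of $\gamma\in\SL$ with $\rho(\gamma\tau)\ge r$ is $O(y/r)$. It follows that the sum $\phi_m$ of all translates of $s$ under $\SL\ltimes\Z^2$ converges absolutely and locally uniformly, and that $\|\phi_m\|\ll_ky$ for $\tau\in\F$. Hence $\phi_m$ is a Jacobi form, provided it is non-zero.

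As $m\to\infty$, the value $\phi_m(\tau,0)$ tends to $\sum_\gamma(c\tau+d)^{-k}(\gamma\tau+\ii)^{-k}$ by dominated convergence. Up to a non-zero factor, this is the reproducing kernel at $\ii$ for cusp forms of weight $k$. The discriminant does not vanish at $\ii$, so this kernel is non-zero at some $\tau_1$. Thus $\|\phi_m\|(\tau_1,0)\gg_k1$.

Let $E$ be the set on which $y\le4$ and $z$ has distance at least $\sqrt y/10$ from $L_\tau$. Then $\PP(E)>0.7$. Since $|z|^2/y$ is $\SL$-invariant, on $E$ every term of the sum has $Q\ge\frac12Q+\rho/400$. Unfolding the sum over $\Z^2$, we find
\[ \int_E\|\phi_m\|\,d\PP\ll\sup_{\tau\in\F,\ y\le4}\ \frac1m\sum_\gamma\rho(\gamma\tau)^{(k-1)/2}e^{-\pi m\rho(\gamma\tau)/400}\ll_km^{(1-k)/2}. \]
On a subset of $E$ of measure at least $0.2$ we have $\|\phi_m\|\ge\med(\phi_m)$. Hence $\med(\phi_m)\ll_km^{(1-k)/2}$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:pointwise} also works for $p=2$, with a constant depending on $k$. It shows that the $L^2$-mass of $\phi_m$ is $\gg_k1/m$, whereas the mass on $E$ is $O_k(m^{(1-k)/2})$. So the zeros of these forms equidistribute, but their mass does not.
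\end{remark}

\section{When is a point approximable?}\label{sec:approx}
\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The subgroup $S(X)$ is a direct summand of $\Z^n$. After multiplying $X$ and $Y$ on the left by an element of $\mathrm{GL}_n(\Z)$, we may assume that it is spanned by the first $r$ basis vectors. Let $q$ be a common denominator of the first $r$ rows of $X$. Modulo integers, the first $r$ rows of $X\gamma$ take only finitely many values as $\gamma$ varies. This proves that the condition is necessary.

For sufficiency, note that $S(X\gamma)=S(X)$. We may therefore assume that the first $r$ rows of $X$ and $Y$ agree modulo integers. Consider
\[ \gamma(t)=\begin{pmatrix}1+t^3&t+t^4+t^7\\t^2&1+t^6\end{pmatrix}\in\mathrm{SL}_2(\Z[t]). \]
For $t\in q\Z$, this matrix fixes the first $r$ rows of $X$ modulo integers. Let $X'=(\lambda,\mu)$ consist of the remaining rows, and let $s,s'\in\Z^{n-r}$ be not both zero. Pairing the two columns of $X'\gamma(t)$ with $s$ and $s'$ gives the polynomial
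\[ (s\cdot\lambda)(1+t^3)+(s\cdot\mu)\,t^2+(s'\cdot\lambda)(t+t^4+t^7)+(s'\cdot\mu)(1+t^6). \]
By the definition of $S(X)$, at least one of the four scalar products is irrational. So the polynomial has an irrational non-constant coefficient. By Weyl's theorem on polynomial sequences and Weyl's criterion \cite{Weyl}, the sequence $X'\gamma(qj)$, $j\ge1$, is equidistributed in $M_{n-r,2}(\R/\Z)$. In particular, it comes arbitrarily close to the last $n-r$ rows of $Y$.
\end{proof}

\begin{remark}
The necessary condition in \cite{vI} asks that, for $s\ne0$, the relation $sX\in\Z^2$ implies $sY\in\Z^2$ and $\gcd(s,sX)=\gcd(s,sY)$. It is satisfied by $X=\operatorname{diag}(\frac15,\frac15)$ and $Y=\operatorname{diag}(\frac15,\frac25)$: for $s=(5a,5b)$ both greatest common divisors equal $\gcd(a,b)$. Yet $Y$ is not approximable by $X$, since $X\gamma\equiv Y$ would force $\det\gamma\equiv2\pmod5$. The invariant that the condition misses is the Weil pairing of the two rows.
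\end{remark}

\end{document}
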